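\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Rq}{\mathcal R_q}
\renewcommand{\H}{\mathscr H}
\newcommand{\eps}{\varepsilon}
\newcommand{\rtp}{R_{\rm tp}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{\large\bf Tangent-point energies and ropelength of links in $\R^3$.\\
Bilipschitz limits and energy barriers of linear size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
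We construct arbitrarily large links which are topologically split, but cannot
be pulled apart without raising their total ropelength by a fixed percentage.
The same holds for the tangent-point energies $\E_q$ of curves with $q>3$, and
of surfaces in $\R^3$ with any supercritical exponent $q>4$. These energies
therefore have local minima whose depth is proportional to the whole energy.
The reason is a rigidity effect: on large scales, every almost minimizing
configuration of a periodic chain mail converges, along a subsequence, to an
injective, locally bilipschitz map. Its distortion is bounded independently of
the shape of the piece of mail. No knowledge of the minimizers is needed.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A main purpose of self-repulsive energies is to simplify entangled curves and
surfaces by descent. This paper concerns the obstacles to such a
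simplification, that is, the height of the barriers inside one isotopy class.

Let $m\in\{1,2\}$. By a \emph{link} we mean a compact, embedded
$m$-dimensional $C^1$-submanifold $\Sigma\subset\R^3$ without boundary. Its
tangent-point energy \cite{GM,SM} and its thickness are
\[
\E_q(\Sigma)=\int_\Sigma\int_\Sigma
\frac{d\H^m(x)\,d\H^m(y)}{\rtp(x,y)^q},\qquad
\Delta(\Sigma)=\inf_{x\ne y}\rtp(x,y),\qquad
\rtp(x,y)=\frac{|x-y|^2}{2\dist(y,x+T_x\Sigma)} .
\]
We compare links by means of the scale invariant quantities
\[
\Rq(\Sigma)=\H^m(\Sigma)^{\frac{q-2m}{q-m}}\,\E_q(\Sigma)^{\frac m{q-m}},
\qquad
\mathcal R_\infty(\Sigma)=\frac{\H^m(\Sigma)}{\Delta(\Sigma)^m}.
\]
For curves, $\mathcal R_\infty$ is the total \emph{ropelength} \cite{CKS}.
Throughout the paper,
\begin{equation}\label{range}
m=1\text{ and }3<q\le\infty,\qquad\text{or}\qquad m=2\text{ and }4<q\le\infty .
\end{equation}
An \emph{isotopy} is a continuous family $(h_t)_{t\in[0,1]}$ of
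homeomorphisms of $\R^3$ with $h_0=\mathrm{id}$. Sets which are not links have
infinite energy by convention.

We show that $\Rq$ has barriers comparable to $\Rq$ itself. The examples are
pieces of a periodic \emph{chain mail}. This is a family of disjoint rings
$P+v$, $v\in\Z^3$, in which nearest neighbours have linking number $1$ and all
other pairs have linking number $0$. The ring $P$ is an unknotted curve or
torus, fixed in Section~\ref{sec:mail}. A \emph{realization} of a finite set
$V\subset\Z^3$ is a labelled link $\Sigma=\bigcup_{v\in V}K_v$ isotopic to
$\bigcup_{v\in V}(P+v)$, with a base point $p_v$ on each ring $K_v$. To fix the
length scale we use
\[
\F=\H^m+\E_q\quad\text{if }q<\infty,\qquad
\F=\begin{cases}\H^m&\text{where }\Delta\ge1\\ \infty&\text{elsewhere}\end{cases}
\quad\text{if }q=\infty .
\]
Let $f(V)$ be the infimum of $\F$ over all realizations of $V$. A \emph{shape}
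is a bounded open set $\Omega\subset\R^3$ whose boundary has measure zero. We
write $\Omega_N=\Z^3\cap N\Omega$.

\begin{theorem}[\textbf{Independence of shape}]\label{thm:shape}
There is a constant $e=e(m,q)\in(0,\infty)$ such that
$N^{-3}f(\Omega_N)\to e|\Omega|$ as $N\to\infty$, for every shape $\Omega$.
\end{theorem}

Accordingly, realizations $\Sigma_N$ of $\Omega_N$, given for some sequence
$N\to\infty$, are called \emph{almost tight} if
$N^{-3}\F(\Sigma_N)\to e|\Omega|$. Their large scale geometry is recorded by
the maps
\[
u_N(x)=N^{-1}p_{\lfloor Nx\rfloor},
\]
where the integer part is taken in each coordinate. For large $N$ these maps
are defined on any given compact subset of $\Omega$.

\begin{theorem}[\textbf{Bilipschitz limits}]\label{thm:limit}
There is a constant $\Lambda=\Lambda(m,q)\ge1$ such that the following holds
for every shape $\Omega$ and all almost tight realizations of $\Omega_N$.
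\begin{enumerate}
\item[\rm(i)] If $\Omega$ is connected, then there are $t_N\in\R^3$ such that
a subsequence of $u_N-t_N$ converges in $L^1_{\rm loc}(\Omega)$.
\item[\rm(ii)] If $u_N\to u$ in $L^1_{\rm loc}(\Omega)$, with $\Omega$ connected
or not, then $u$ is an orientation preserving homeomorphism of $\Omega$ onto an
open set. Both $u$ and $u^{-1}$ are locally $\Lambda$-Lipschitz.
\end{enumerate}
\end{theorem}

So almost tight mail behaves like an elastic solid of bounded strain. It does
not tear or collapse, and different pieces do not overlap, even if they are
topologically split from each other. Our main result is a consequence of this.

\begin{theorem}[\textbf{Energy barriers of linear size}]\label{thm:main}
There is $\eps=\eps(m,q)>0$ and, for all sufficiently large $N$, a link
$\Sigma_N$ consisting of two disjoint sublinks $A_N$ and $B_N$, such that:
\begin{enumerate}
\item[\rm(i)] $N^{-3}\Rq(\Sigma_N)$ has a positive and finite limit;
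\item[\rm(ii)] a smooth isotopy moves $A_N$ and $B_N$ to opposite sides of a
plane;
\item[\rm(iii)] every isotopy which moves $A_N$ and $B_N$ to opposite sides of
a plane satisfies
\[
\sup_{t\in[0,1]}\Rq\bigl(h_t(\Sigma_N)\bigr)>(1+\eps)\,\Rq(\Sigma_N);
\]
\item[\rm(iv)] $\Sigma_N$ is a local minimizer:
$\Rq(h_1(\Sigma_N))\ge\Rq(\Sigma_N)$ for every isotopy for which
$\sup|h_1-\mathrm{id}|$ is small enough.
\end{enumerate}
\end{theorem}

For rope of unit thickness, this gives split links of arbitrarily large total
length $L$ which remain locked when extra rope of length $\eps L$ is supplied.
That rope may be distributed among the components in any way, and redistributed
at any time. It is enough to stretch a great many rings around the entire link
at once. Hence the obstruction cannot come from any single component being
short.

Links which are topologically but not physically split are called
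\emph{Gordian}. Coward and Hass \cite{CH} found the first one, a ring on the
neck of a knotted dumbbell, under the constraint that each component keeps its
length. Ayala Hoffmann and Hass \cite{AH} found Gordian unlinks in that setting.
With only the total length constrained, Kusner and Kusner \cite{KK} obtained
two isotopic minimizers separated by a barrier, and Bauermeister \cite{B}
obtained a Gordian split link with four components. These proofs rest on sharp
length bounds for a curve surrounding a few strands. For diagrams, Lunel, de
Mesmay and Spreer \cite{LMS} showed that splitting may need arbitrarily many
additional crossings. Energies of chain mail were studied by Klotz \cite{K}.
For hyperspheres of high dimension, Nabutovsky \cite{N} derived very deep local
minima from algorithmic undecidability, a tool which is not available in
$\R^3$. We know of no earlier family of split links for which the barrier is
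shown to be proportional to the energy.

Our method has limits. The links $\Sigma_N$ have of the order of $N^3$
components, and their linking is essential to the proof. We do not settle the
existence of a Gordian \emph{unknot}, a question which arose from \cite{FHW}
and is still open \cite{AB}. We do not treat curves with $2<q\le3$, and the
constant $\eps$ is not explicit. Nor do we know whether $1+\eps$ can be
replaced by arbitrarily large factors.

The argument runs as follows. Section~\ref{sec:2} collects the properties of
$\F$ that we need, using the regularity theory of Strzelecki and von der Mosel
\cite{SM}. In Section~\ref{sec:3} we show that two closed chains of rings, if
they keep clear of each other, have a linking number which no isotopy can
change. This remains true if the chains mingle during the isotopy. The proof
uses a covering space and a cup product of the kind behind Milnor's triple
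linking number \cite{Mi}. In Section~\ref{sec:4} the standard superadditivity
argument for thermodynamic limits gives Theorem~\ref{thm:shape}, and shows that
almost tight links cannot concentrate energy. In Section~\ref{sec:5} this yields
a Lipschitz limit which preserves linking numbers and is therefore injective.
The use of linking numbers to determine the sign of a Jacobian is borrowed from
Hencl and Mal\'y \cite{HM}. Finally, in Section~\ref{sec:6} we cut the ring and
dumbbell of Coward and Hass, now as solid bodies, out of one almost tight cube
of mail.

\section{Energy estimates and the periodic link}\label{sec:2}

\subsection{Sublinks, diameters, distances}

Balls $B(x,r)$ are open. Since $\H^m$ and $\E_q$ are homogeneous of degrees $m$
and $2m-q$, there is $c_0=c_0(m,q)>0$ such that
\begin{equation}\label{scale}
\min_{t>0}\F(t\Sigma)=c_0\,\Rq(\Sigma).
\end{equation}
This holds also for $q=\infty$, with $c_0=1$. We use three known facts, in
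which $2m<q<\infty$.

\begin{enumerate}
\item[(A)] \emph{Stopping distances} \cite[Definition 4.1, Lemmas 4.2--4.4]{SM}.
There are absolute constants $\eta\in(0,1/9)$ and $\lambda>0$ with the following
property. Let $K\subset\R^3$ be a closed connected $C^1$ surface. For each
$x\in K$ there are $d=d(x)>0$, a point $y=y(x)\in K$ with
$d/2\le|x-y|\le2d$, and a set $S\subset K\cap\bar B(x,\eta^2d)$ with
$\H^2(S)\ge\lambda d^2$, such that
\[
\H^2(K\cap\bar B(x,r))\ge\tfrac\pi2r^2\quad(r\le d),\qquad
\rtp(z,w)<9d/\eta\quad\bigl(z\in S,\ w\in K\cap\bar B(y,\eta^2d)\bigr).
\]
If $\E_q(K)<\infty$, then $\inf_Kd>0$.
\item[(B)] \emph{Graph patches} \cite{SM}, \cite[Regularity Theorem]{KSM}.
If $\E_q(\Sigma)\le E$ and $x\in\Sigma$, then
$\Sigma\cap B(x,c(m,q)E^{-1/(q-2m)})$ is contained in a graph over
$x+T_x\Sigma$.
\item[(C)] \emph{Compactness} \cite[Theorems 2--4]{KSM}. A sequence of links in
a fixed ball with bounded $\E_q$ has a subsequence which converges to a link, in
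the Hausdorff distance and locally as $C^1$ graphs. The energy $\E_q$ is lower
semicontinuous along it.
\end{enumerate}
As usual, convergence as in (C) implies that the links are eventually carried
to their limit by isotopies whose displacements tend to zero.

\begin{lemma}\label{lem:F}
The functional $\F$ has the following properties.
\begin{enumerate}
\item[\rm(i)] $\F(\Sigma\cup\Sigma')\ge\F(\Sigma)+\F(\Sigma')$ for disjoint
links $\Sigma,\Sigma'$.
\item[\rm(ii)] There is $c_1=c_1(m,q)$ with $\diam K\le c_1\F(K)$ for all
connected links $K$.
\item[\rm(iii)] For every $M>0$ there is $\rho(M)>0$ such that disjoint links
$K,K'$ with $\F(K\cup K')\le M$ satisfy $\dist(K,K')\ge\rho(M)$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} Part (i) holds because the integrand of $\E_q$ is
nonnegative, and because passing to a sublink does not decrease the thickness.

For (iii), let $x\in K$ and $y\in K'$ realize the distance. Then
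$y-x\perp T_x K$. If $q<\infty$, the claim follows from (B). If $q=\infty$,
then $|x-y|=2\rtp(x,y)\ge2$.

Part (ii) is clear for $m=1$. Let $m=2$ and $\F(K)<\infty$. We claim that for
every $x\in K$ the set $K\cap\bar B(x,5)$ has area at least $c$, or else
$q<\infty$ and pairs of its points contribute at least $c$ to $\E_q$. Here
$c=c(q)>0$.

If $q=\infty$, then (A) gives $d(x)\ge\eta/9$, and the area bound follows. Let
$q<\infty$. If $d(x)\ge1$, the area is at least $\pi/2$. Otherwise set $x_0=x$,
$x_{j+1}=y(x_j)$ and $d_j=d(x_j)$. Since $\inf d>0$, there is a first $j$ with
$d_{j+1}\ge d_j/2$. Then $d_j\le d_0<1$, and $x_j,x_{j+1}\in B(x,4)$. Apply the
radius bound of (A) at $x_j$, and the area bound at $x_{j+1}$ with
$r=\eta^2d_j$. The energy in $\bar B(x,5)$ is at least
\[
\lambda d_j^2\cdot\tfrac\pi2\eta^4d_j^2\cdot\Bigl(\frac\eta{9d_j}\Bigr)^q\ge c,
\]
as $q>4$. This proves the claim. Being connected, $K$ contains at least
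$(\diam K)/11$ points at mutual distances at least $11$. Summing over the
corresponding disjoint balls gives (ii).\hfill$\Box$

\subsection{Chain mail}\label{sec:mail}

Let $e_1,e_2,e_3$ be the standard basis. For $i=1,2,3$ choose oriented round
circles $a_i,b_i\subset B(e_i/2,1/10)$ with $\lk(a_i,b_i)=1$, both crossing the
plane $\{x_i=1/2\}$. The six circles $a_i$ and $b_i-e_i$ enter the cube
$(-1/2,1/2)^3$. Join them into one smooth oriented unknot $\gamma$ by five thin
bands in that cube, which avoid all other integer translates of the circles.
The translates of $\gamma$ are disjoint. The bands do not affect linking
numbers, so for $v\ne w$ in $\Z^3$,
\begin{equation}\label{lkmail}
\lk(\gamma+v,\gamma+w)=\begin{cases}1&\text{if }|v-w|=1,\\0&\text{otherwise.}\end{cases}
\end{equation}
If $m=1$, put $P=\gamma$. If $m=2$, let $P$ be the boundary of a thin tube
around $\gamma$, and replace $\gamma$ by a longitude of $P$. In both cases
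$\gamma\subset P\subset B(0,1)$, the translates of $P$ are disjoint, and
\eqref{lkmail} holds. Fix $p\in\gamma$.

A realization of $V$ is given by the final map $h$ of an isotopy, with
\[
K_v=h(P+v),\qquad p_v=h(p+v),\qquad d_v:=\diam K_v\qquad(v\in V).
\]
For $W\subset V$, the sublink $\Sigma|W=\bigcup_{v\in W}K_v$ is a realization of
$W$. Curves in disjoint balls have linking number zero, and therefore
\begin{equation}\label{adjacent}
|p_v-p_w|\le d_v+d_w\qquad\text{if }|v-w|=1 .
\end{equation}
Finally, $1/\rtp$ is bounded on $P\times P$. For $v\ne w$ it is at most
$2/|x-y|\le C/|v-w|$ on $(P+v)\times(P+w)$. As $q>3$, summation gives
\begin{equation}\label{linear}
f(V)\le C(m,q)\,\#V .
\end{equation}
If $q=\infty$, the same bounds show that the periodic link has positive
thickness, and \eqref{linear} follows after a fixed dilation.

\section{Topological prerequisites}\label{sec:3}

\begin{definition}
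A \emph{necklace} is a cyclic sequence $\mathbf a=(a_1,\dots,a_k)$ of oriented
simple closed curves with base points. Any two of the curves are equal or
disjoint, and consecutive ones are disjoint with $\lk(a_i,a_{i+1})=1$. The
\emph{thread} $\tau(\mathbf a)$ is the closed polygon through the consecutive
base points.

Two necklaces $\mathbf a,\mathbf b$ are \emph{apart} if there are open balls
$U_i\supset a_i$ and $V_j\supset b_j$, centered at the base points, such that
$U_i\cap V_j=\emptyset$ for all $i,j$.
\end{definition}

Consecutive balls intersect, because their curves are linked. So
$U_i\cup U_{i+1}$ is contractible and contains the corresponding edge of the
thread. In particular, necklaces which are apart have disjoint threads. A
homeomorphism maps necklaces to necklaces, but it need not map threads anywhere
near threads.

\begin{lemma}[Linking of necklaces]\label{lem:necklace}
Let $\mathbf a,\mathbf b$ be necklaces of smooth curves, and let $h$ be an
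orientation preserving homeomorphism of $\R^3$. If $\mathbf a,\mathbf b$ are
apart and $h\mathbf a,h\mathbf b$ are apart, then
\[
\lk\bigl(\tau(h\mathbf a),\tau(h\mathbf b)\bigr)
=\lk\bigl(\tau(\mathbf a),\tau(\mathbf b)\bigr).
\]
\end{lemma}

\noindent\textbf{Proof.} Homeomorphisms of $\R^3$ can be approximated uniformly
by diffeomorphisms \cite{Mu}. The hypotheses and the conclusion are stable under
such an approximation, so we assume that $h$ is a diffeomorphism. Let $U_i,V_j$
be balls for $\mathbf a,\mathbf b$, and $U_i',V_j'$ balls for their images. Put
$M=\R^3\setminus\bigcup_jb_j$ and $M'=h(M)$.

\smallskip\noindent\textbf{Step 1. The loops $h(\tau(\mathbf a))$ and
$\tau(h\mathbf a)$ are homotopic in $M'$.}
In the universal cover of $M'$, two disjoint loops have a linking number. It is
the intersection number of the second loop with a $2$-chain bounded by the
first. The choice of the chain does not matter, since the second loop is
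null-homologous.

Fix $i$, and let $G$ be either $h(U_i\cup U_{i+1})$ or $U_i'\cup U_{i+1}'$. This
is a contractible open subset of $M'$ containing $h(a_i)$ and $h(a_{i+1})$. Fix
a lift $\tilde a$ of $h(a_i)$, and let $\tilde G$ be the sheet over $G$ which
contains it. The loop $\tilde a$ bounds a chain in $\tilde G$. Exactly one lift
of $h(a_{i+1})$ lies in $\tilde G$, and it has linking number $1$ with
$\tilde a$. All other lifts miss $\tilde G$, and have linking number $0$ with
$\tilde a$.

Thus both choices of $G$ select the same lift of $h(a_{i+1})$. Lift the $i$-th
edge of $h(\tau(\mathbf a))$ and the $i$-th edge of $\tau(h\mathbf a)$, starting
at the base point of $\tilde a$. Both lifts end at the base point of the
selected curve. So the two edges are homotopic in $M'$ with fixed endpoints.

\smallskip\noindent\textbf{Step 2. A formula for the linking number.}
Let $\xi_j\in H^1(M;\Z)$ be given by linking with $b_j$. Let $S$ be a compact
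connected oriented surface with one boundary circle, and let $g\colon S\to M$ be
continuous. Using $H^1(S)\cong H^1(S,\partial S)$, set
\[
\mu(g)=\sum_j\bigl\langle g^*\xi_j\smile g^*\xi_{j+1},[S,\partial S]\bigr\rangle .
\]
We claim that, with a sign depending only on orientation conventions,
\begin{equation}\label{mu}
\mu(g)=\pm\lk\bigl(c,\tau(\mathbf b)\bigr)
\qquad\text{if the loop $c=g|_{\partial S}$ misses all the $V_j$.}
\end{equation}
Choose Seifert surfaces $D_j\subset V_j$ for the curves $b_j$, and put them and
$g$ in general position. Then $g^{-1}(D_j)$ is a closed $1$-manifold in the
interior of $S$, dual to $g^*\xi_j$. Hence the $j$-th term of $\mu(g)$ is, up to
a universal sign, the intersection number of $g$ with the $1$-chain
$\zeta_j=D_j\cap D_{j+1}$.

The boundary of $\zeta_j$ consists of the signed points of $b_j\cap D_{j+1}$
and of $D_j\cap b_{j+1}$. Since $\lk(b_j,b_{j+1})=1$, one orientation convention
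gives these two sets the total weights $-1$ and $+1$ for every $j$. Add to
$\zeta_j$ a $1$-chain in $b_j\cup b_{j+1}$, so that the resulting chain
$\zeta_j'$ has the same boundary as the $j$-th edge of $\tau(\mathbf b)$. This
does not change the intersection number with $g$, because $g(S)\subset M$.

Both $\zeta_j'$ and that edge lie in the contractible set $V_j\cup V_{j+1}$.
So the cycle $\sum_j\zeta_j'$ is homologous to $\tau(\mathbf b)$ in the
complement of $c$. Its intersection number with $g$ is therefore
$\lk(c,\tau(\mathbf b))$, which proves \eqref{mu}.

\smallskip\noindent\textbf{Step 3.}
The thread $\tau(\mathbf a)$ misses all the $V_j$, so it has linking number zero
with every $b_j$. It is thus null-homologous in $M$, and bounds a map
$g\colon S\to M$ as above. Attach to $h\circ g$, along a collar, the homotopy of
Step~1. We obtain a map $g'\colon S\to M'$ with boundary $\tau(h\mathbf a)$,
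homotopic to $h\circ g$. Since $h$ preserves linking numbers, the classes
$\xi_j'$ given by linking with $h(b_j)$ satisfy $(g')^*\xi_j'=g^*\xi_j$. Hence
$\mu(g')=\mu(g)$. Apply \eqref{mu} to both sides.\hfill$\Box$

\section{Uniform distribution of energy}\label{sec:4}

Let $Q^b=\{1,\dots,b\}^3$, and define
\[
e:=\sup_{b\ge1}\ b^{-3}f(Q^b).
\]
By \eqref{linear}, $e<\infty$. By \eqref{adjacent} and Lemma~\ref{lem:F}, two
neighbouring rings together have $\F\ge\min\{1,\rho(1)/c_1\}$. Hence $e>0$.

\begin{lemma}\label{lem:lower}
If $U\subset\R^3$ is bounded and open, and $W_N\subset\Z^3$ satisfies
$\#W_N=o(N^3)$, then
\[
\liminf_{N\to\infty}N^{-3}f(U_N\setminus W_N)\ge e|U| .
\]
\end{lemma}

\noindent\textbf{Proof.} Fix $b$ and tile $\Z^3$ by translates of $Q^b$. At least
$(|U|-o(1))N^3/b^3$ tiles lie in $U_N$, and at most $\#W_N$ of them meet $W_N$.
By Lemma~\ref{lem:F}\,(i) and the translation invariance of $f$, the lower limit
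is at least $|U|\,b^{-3}f(Q^b)$. Take the supremum over $b$.\hfill$\Box$

\begin{lemma}[No concentration]\label{lem:noconc}
Let $\Sigma_N$ be almost tight realizations of $\Omega_N$, with $e$ as defined
above.
\begin{enumerate}
\item[\rm(i)] If $T\subset\Omega$ is a shape, then the links $\Sigma_N|T_N$ are
almost tight.
\item[\rm(ii)] If $W_N\subset\Omega_N$ and $\#W_N=o(N^3)$, then
$\F(\Sigma_N|W_N)=o(N^3)$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} Put $U=\Omega\setminus\bar T$. By
Lemma~\ref{lem:F}\,(i) and Lemma~\ref{lem:lower},
\[
\F(\Sigma_N|T_N)\le\F(\Sigma_N)-f(U_N)\le(e|T|+o(1))N^3 .
\]
The opposite inequality is Lemma~\ref{lem:lower} for $T$. In the same way,
$\F(\Sigma_N|W_N)\le\F(\Sigma_N)-f(\Omega_N\setminus W_N)\le o(N^3)$.
\hfill$\Box$

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:shape}.}
Choose an open axis-parallel cube $Q\supset\Omega$ of integer side $\ell$. The
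set $Q_N$ lies in a translate of $Q^{\ell N}$, so $f(Q_N)\le e|Q|N^3$. Together
with Lemma~\ref{lem:lower}, this shows that there are almost tight realizations
of $Q_N$, defined for all $N$. Their restrictions to $\Omega_N$ are almost tight
by Lemma~\ref{lem:noconc}\,(i). This gives the upper bound for $f(\Omega_N)$, and
Lemma~\ref{lem:lower} gives the lower bound.\hfill$\Box$

\section{Existence of bilipschitz limits}\label{sec:5}

In this section $\Sigma_N$ are almost tight realizations of $\Omega_N$.

\subsection{Bounds for stretching and compression}

The map $u_N$ is constant on cubes of side $1/N$. By \eqref{adjacent}, its jump
across a face is at most $(d_v+d_w)/N$. Let $T\Subset T'\subset\Omega$ be shapes.
For large $N$, Lemmas~\ref{lem:F} and~\ref{lem:noconc}\,(i) bound the total
variation by
\begin{equation}\label{BV}
|Du_N|(T)\le6N^{-3}\sum_{v\in T_N'}d_v\le L|T'|+o(1),\qquad L:=6c_1e .
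\end{equation}
The Poincar\'e inequality and compactness in $BV$ now give
Theorem~\ref{thm:limit}\,(i).

From now on, assume that $u_N\to u$ in $L^1_{\rm loc}(\Omega)$. By \eqref{BV}
and lower semicontinuity, $|Du|\le L\,dx$ as measures. So $u$ has a locally
$L$-Lipschitz representative, with which we work.

\begin{lemma}\label{lem:det}
There is $\kappa=\kappa(m,q)>0$ such that $|\det Du(x)|\ge\kappa$ at every point
$x$ where $u$ is differentiable.
\end{lemma}

\noindent\textbf{Proof.} Let $\rho=\rho(8e)$ be given by
Lemma~\ref{lem:F}\,(iii), and let $T\Subset\Omega$ be an open cube. Choose a
maximal family of disjoint pairs $\{v,w\}\subset T_N$ with $|p_v-p_w|<\rho$.
Each pair has $\F(K_v\cup K_w)>8e$. By Lemma~\ref{lem:noconc}\,(i), the pairs
contain at most $(|T|/4+o(1))N^3$ indices. The remaining base points have mutual
distances at least $\rho$.

Let $G$ be the $\delta$-neighbourhood of $u(\bar T)$. As $u_N\to u$ in measure,
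all but $o(N^3)$ of the points $p_v/N$, $v\in T_N$, are within $\delta/2$ of
$u(\bar T)$. For large $N$, the set $NG$ thus contains at least $|T|N^3/2$
disjoint balls of radius $\rho/2$. Letting $\delta\to0$, we obtain
\[
|u(\bar T)|\ge\kappa|T|,\qquad\kappa:=\pi\rho^3/12 .
\]
Now let $T$ be centered at $x$ and shrink it to that point.\hfill$\Box$

\subsection{Convergence along lines}

A few rings of $\Sigma_N$ may be very long, so the convergence need not be
uniform. However, most lines avoid such rings. Put
$g_N(x)=d_{\lfloor Nx\rfloor}$.

\begin{lemma}\label{lem:lines}
Let $\Gamma$ be a finite union of compact axis-parallel segments with
$\Gamma+\bar B(0,r)\subset\Omega$. Along a subsequence, for almost every
$z\in B(0,r)$,
\[
\sup_{\Gamma+z}\ \bigl(|u_N-u|+N^{-1}g_N\bigr)\longrightarrow0 .
\]
\end{lemma}

\noindent\textbf{Proof.} It suffices to treat one segment $I$. Extend it
slightly at both ends to a segment $I'$ with $C:=I'+\bar B(0,r)\subset\Omega$.
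Set
\[
\delta_N=\max\bigl\{N^{-1},\ \|u_N-u\|_{L^1(C)}^{1/2}\bigr\},\qquad
W_N=\{v\in\Omega_N: d_v>\delta_N^{-1/2}\}.
\]
Since $\sum d_v=O(N^3)$ and $\delta_N\to0$, we have $\#W_N=o(N^3)$. By
Lemma~\ref{lem:noconc}\,(ii), $\sum_{W_N}d_v=o(N^3)$. Hence
\[
\phi_N:=g_N\mathbf 1_{\{g_N>\delta_N^{-1/2}\}}+\delta_N^{-1}|u_N-u|
\longrightarrow0\qquad\text{in }L^1(C).
\]
By Fubini's theorem, along a subsequence
$\theta_N(z):=\int_{I'+z}\phi_N\,d\H^1\to0$ for almost every $z\in B(0,r)$.

Fix such a $z$. Let $x\in I+z$, and choose a segment $J\subset I+z$ of length
$\delta_N$ containing $x$. Extend it by $1/N$ at both ends to a segment $J'$.
Each cube of constancy met by $J$ is crossed by $J'$ in length $1/N$, so
\[
\frac1N\sum_{v\in\lfloor NJ\rfloor}d_v\le\int_{J'}g_N\,d\H^1
\le3\delta_N^{1/2}+\theta_N(z).
\]
This bounds $g_N(x)/N$. By \eqref{adjacent}, twice this quantity bounds the
oscillation of $u_N$ on $J$. The oscillation of $u$ on $J$ is at most
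$L\delta_N$, and the mean of $|u_N-u|$ on $J$ is at most $\theta_N(z)$. All these
bounds tend to zero independently of $x$.\hfill$\Box$

\medskip
Let $\alpha\subset\Omega$ be a polygonal path with axis-parallel edges. As $x$
runs along $\alpha$, the index $v=\lfloor Nx\rfloor$ performs a nearest
neighbour walk. We write $\alpha[\Sigma_N]$ for the polygon through the
corresponding points $p_v$. If $u_N\to u$ uniformly on $\alpha$, then
$N^{-1}\alpha[\Sigma_N]$, suitably parametrized, converges uniformly to
$u\circ\alpha$.

\begin{lemma}[The limit preserves linking numbers]\label{lem:lk}
If $\alpha,\beta$ are disjoint closed curves in $\Omega$ and
$u(\alpha)\cap u(\beta)=\emptyset$, then
$\lk(u\circ\alpha,u\circ\beta)=\lk(\alpha,\beta)$.
\end{lemma}

\noindent\textbf{Proof.} Both linking numbers are unchanged by uniformly small
perturbations of $\alpha$ and $\beta$. We may therefore assume that these are
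polygons with axis-parallel edges. After a small translation, and along a
subsequence, the conclusion of Lemma~\ref{lem:lines} holds on
$\alpha\cup\beta$.

By \eqref{lkmail}, the curves $\gamma+v$ along the two closed walks form
necklaces $\mathbf a_N$ and $\mathbf b_N$. For large $N$ they are apart, as the
balls $B(p+v,2)$ show. Their threads, divided by $N$, converge uniformly to
$\alpha$ and $\beta$.

Let $h$ be the homeomorphism which defines $\Sigma_N$. The threads of
$h\mathbf a_N$ and $h\mathbf b_N$ are $\alpha[\Sigma_N]$ and $\beta[\Sigma_N]$.
Divided by $N$, they converge uniformly to the disjoint curves $u\circ\alpha$
and $u\circ\beta$. Since $d_v=o(N)$ uniformly along both walks, the balls
$B(p_v,2d_v)$ show that $h\mathbf a_N$ and $h\mathbf b_N$ are apart for large
$N$. Lemma~\ref{lem:necklace} gives the claim.\hfill$\Box$

\subsection{The proof of Theorem~\ref{thm:limit}}

It remains to prove (ii). Fix a Hopf link $a\cup b\subset\R^3$ with
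$\lk(a,b)=1$.

\smallskip\noindent\textbf{Step 1. Orientation and openness.}
Let $u$ be differentiable at $x$. By Lemma~\ref{lem:det}, $Du(x)$ is invertible.
For small $r>0$, the images of $x+ra$ and $x+rb$ are disjoint and have linking
number $\operatorname{sign}\det Du(x)$. Lemma~\ref{lem:lk} therefore gives
$\det Du(x)\ge\kappa$.

Reshetnyak's theorem \cite{R} states that a nonconstant continuous map of class
$W^{1,3}_{\rm loc}$ on a domain in $\R^3$, with $|Du|^3\le K\det Du$ almost
everywhere for some constant $K$, is open. It applies on every component of
$\Omega$, so $u$ is open.

\smallskip\noindent\textbf{Step 2. Injectivity.}
Suppose that $u(x)=u(y)$ with $x\ne y$. Take disjoint balls in $\Omega$ around
$x$ and $y$. Their images share a nonempty open set. Since $u$ is differentiable
almost everywhere and maps null sets to null sets, we may move $x$ and $y$
within these balls so that $u(x)=u(y)$ and $u$ is differentiable at both
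points. For small $r$, the curves
\[
\alpha=x+r\,Du(x)^{-1}a,\qquad\beta=y+r\,Du(y)^{-1}b
\]
lie in disjoint balls, so $\lk(\alpha,\beta)=0$. Their images are
$u(x)+ra+o(r)$ and $u(x)+rb+o(r)$, which have linking number $1$. This
contradicts Lemma~\ref{lem:lk}. Hence $u$ is a homeomorphism onto an open set.

\smallskip\noindent\textbf{Step 3. The inverse.}
Let $y\in u(\Omega)$, let $r$ be small, and put $G=u^{-1}(B(y,r))$. The
$(r/L)$-neighbourhood $G'$ of $G$ is mapped into $B(y,2r)$. As $G$ is connected,
slicing by planes perpendicular to a diameter gives
$|G'|\ge\pi(r/L)^2\diam G$. By injectivity and the area formula,
$\kappa|G'|\le\frac{32}3\pi r^3$. Thus $\diam G\le11L^2r/\kappa$.

So the pointwise Lipschitz constant of $u^{-1}$ is at most $11L^2/\kappa$
everywhere, and the same bound holds on each segment in $u(\Omega)$. We take
$\Lambda=\max\{1,L,11L^2/\kappa\}$.\hfill$\Box$

\medskip
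We note one consequence:
\begin{equation}\label{balls}
\bar B(x,r)\subset\Omega\quad\Longrightarrow\quad
B(u(x),r/\Lambda)\subset u(B(x,r)).
\end{equation}
Indeed, a point nearest to $u(x)$ in the complement of $u(B(x,r))$ has the form
$u(y)$ with $|y-x|=r$. The segment from $u(x)$ to $u(y)$ lies in $u(\Omega)$,
whence $r\le\Lambda|u(y)-u(x)|$.

\section{Locked solids and the energy barrier}\label{sec:6}

\subsection{A dumbbell, a ring, and an index}

Since $\Lambda$ does not depend on the shape, we may choose the shape in terms
of $\Lambda$. Fix an integer $R\ge14\Lambda^2$ and put $x^\pm=\pm(R+5)e_3$. The
dumbbell and the ring are
\begin{align*}
X&=B(x^-,R)\cup B(x^+,R)\cup\{x: x_1^2+x_2^2<1,\ |x_3|<R+5\},\\
Y&=\{x: 2<\max(|x_1|,|x_2|)<4,\ |x_3|<1\}.
\end{align*}
From now on $\Omega=X\cup Y$. Let $\alpha\subset X$ be the segment from $x^-$ to
$x^+$. Let $\beta\subset Y$ be the oriented square
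$\{\max(|x_1|,|x_2|)=3,\ x_3=0\}$, which has length $24$.

Call a pair $(c,s)$, consisting of a path $c$ and a closed curve $s$,
\emph{proper} if $c\cap s=\emptyset$ and the endpoints of $c$ lie outside
$\conv s$. Close up $c$ by a path outside $\conv s$, and let $\ind(c,s)$ be the
linking number of the resulting loop with $s$. This does not depend on the
closing path. Properness and the value of $\ind$ are preserved under uniformly
small perturbations, translations and dilations.

\begin{definition}
A realization $\Sigma$ of $\Omega_N$ \emph{has index} $j\in\Z$ if the pair
\[
\bigl((\alpha+z)[\Sigma],\ (\beta+z)[\Sigma]\bigr)
\]
is proper with $\ind=j$ for a set of $z\in B(0,1/2)$ which has more than half of
the measure of that ball.
\end{definition}

A realization has at most one index. It depends only on the base points, and is
invariant under dilations. For fixed $N$, only finitely many walks occur as $z$
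varies. Therefore \emph{having index $j$ is an open condition on the base
points}. If a plane separates $\Sigma|X_N$ from $\Sigma|Y_N$, then $\Sigma$ has
index $0$.

\begin{proposition}\label{prop:index}
There are $\eps_0\in(0,1)$ and $N_0$ such that for $N\ge N_0$ every realization
$\Sigma$ of $\Omega_N$ with $\F(\Sigma)\le(1+\eps_0)\,e|\Omega|N^3$ has an index.
\end{proposition}

\noindent\textbf{Proof.} Otherwise, in view of Theorem~\ref{thm:shape}, there are
almost tight realizations $\Sigma_N$ without an index. By
Lemma~\ref{lem:noconc}\,(i) and Theorem~\ref{thm:limit}\,(i), along a
subsequence $u_N-t_N$ converges on $X$ and $u_N-t_N'$ converges on $Y$. By
Lemma~\ref{lem:lines}, we may assume that for almost every $z\in B(0,1/2)$ the
convergence is uniform on $\alpha+z$ and on $\beta+z$.

\smallskip\noindent\textbf{Case 1: $|t_N-t_N'|\to\infty$.} For almost every
$z$, the two polygons eventually lie in disjoint balls. By dominated
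convergence, $\Sigma_N$ has index $0$ for large $N$, a contradiction.

\smallskip\noindent\textbf{Case 2: $t_N-t_N'$ has a convergent subsequence.}
After translating the links, we have $u_N\to u$ on all of $\Omega$, with $u$ as
in Theorem~\ref{thm:limit}\,(ii). Let $|z|<1/2$. The curves $u(\alpha+z)$ and
$u(\beta+z)$ are disjoint, and the latter has diameter at most $12\Lambda$. Since
$\bar B(x^\pm+z,R-1)\subset X$, injectivity and \eqref{balls} give
\begin{equation}\label{far}
\dist\bigl(u(x^\pm+z),u(\beta+z)\bigr)\ge(R-1)/\Lambda\ge13\Lambda .
\end{equation}
So the pair $(u\circ(\alpha+z),u\circ(\beta+z))$ is proper. By continuity, its
value $j$ of $\ind$ does not depend on $z$. For almost every $z$, the pair of
polygons is thus eventually proper with $\ind=j$. Hence $\Sigma_N$ has index $j$
for large $N$, again a contradiction.\hfill$\Box$

\begin{proposition}\label{prop:locked}
There are almost tight realizations of $\Omega_N$, defined for all large $N$,
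which have a nonzero index.
\end{proposition}

\noindent\textbf{Proof.} Let $Q=(-3R,3R)^3$. By Theorem~\ref{thm:shape} there are
almost tight realizations of $Q_N$ for all $N$. Their restrictions to $\Omega_N$
are almost tight by Lemma~\ref{lem:noconc}\,(i).

Every subsequence has a further subsequence which, after translations,
converges to an embedding $u$ of the whole cube $Q$ as in
Theorem~\ref{thm:limit}. Let $\alpha'$ be a half circle centered at $0$ which
joins $x^+$ to $x^-$, and let $|z|<1/2$. For every $x\in\alpha'+z$, the ball
$\bar B(x,R-1)$ lies in $Q$ and misses $\beta+z$. As in \eqref{far}, it follows
that $u(\alpha'+z)$ lies outside $\conv u(\beta+z)$. It may thus serve as the
closing path, and Lemma~\ref{lem:lk} gives
\[
\ind\bigl(u\circ(\alpha+z),u\circ(\beta+z)\bigr)=\lk(\alpha\cup\alpha',\beta)=\pm1 .
\]
By Lemma~\ref{lem:lines}, the restrictions have this index along a further
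subsequence. As the first subsequence was arbitrary, they have it for all large
$N$.\hfill$\Box$

\subsection{The proof of Theorem~\ref{thm:main}}

\noindent\textbf{Step 1. Choice of $\Sigma_N$.}
Let $\mathcal L_N$ be the set of realizations of $\Omega_N$ with nonzero index,
and let $\ell_N=\inf_{\mathcal L_N}\F$. By Theorem~\ref{thm:shape} and
Proposition~\ref{prop:locked}, $N^{-3}\ell_N\to e|\Omega|$. Put $\eps=\eps_0/3$,
and let $N\ge N_0$ be so large that
\begin{equation}\label{ellN}
\ell_N<(1+\eps)\,e|\Omega|N^3 .
\end{equation}

Take a minimizing sequence $\Sigma^k\in\mathcal L_N$. The nearest neighbour
graphs on $X_N$ and $Y_N$ are connected. By \eqref{adjacent} and
Lemma~\ref{lem:F}, the sublinks $\Sigma^k|X_N$ and $\Sigma^k|Y_N$ have bounded
diameters. No plane separates them, so after translations all the $\Sigma^k$ lie
in one ball. By (C), a subsequence converges to a link $\Sigma_N$ with
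$\F(\Sigma_N)\le\ell_N$. If $q=\infty$, we apply (C) to $\E_5$ and note that the
inequality $\rtp\ge1$ passes to $C^1$ limits.

We may also assume that the base points converge to points $p_v\in\Sigma_N$. For
large $k$, a small isotopy carries $\Sigma^k$ to $\Sigma_N$. A second isotopy,
preserving each component, slides the base points to the $p_v$. So $\Sigma_N$ is
a realization with these base points. It has an index by
Proposition~\ref{prop:index} and \eqref{ellN}. By openness, this is also the
index of $\Sigma^k$ for large $k$. Hence $\Sigma_N\in\mathcal L_N$ and
$\F(\Sigma_N)=\ell_N$.

The set $\mathcal L_N$ is invariant under dilations. By \eqref{scale}, the link
$\Sigma_N$ minimizes $\Rq$ in $\mathcal L_N$, and $c_0\Rq(\Sigma_N)=\ell_N$. This
proves (i). Part (iv) follows because having a nonzero index is an open
condition. Put $A_N=\Sigma_N|X_N$ and $B_N=\Sigma_N|Y_N$.

\smallskip\noindent\textbf{Step 2. The link is split.}
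A slight thickening of $X$ is a smooth solid of revolution $D$, diffeomorphic to
a closed ball, with $\bar X\subset\operatorname{int}D$ and
$D\cap\bar Y=\emptyset$. For large $N$, the ball $ND$ contains the rings $P+v$,
$v\in X_N$, in its interior. It lies in the unbounded component of the
complement of the other rings. Apply a diffeomorphism close to the homeomorphism
which defines $\Sigma_N$. We obtain a smooth ball which contains $A_N$ and lies
in the unbounded component of $\R^3\setminus B_N$. Shrink this ball, and move it
far away along a path which avoids $B_N$. This proves (ii).

\smallskip\noindent\textbf{Step 3. The barrier.}
Suppose that an isotopy satisfies
$\Rq(h_t(\Sigma_N))\le(1+\eps)\Rq(\Sigma_N)$ for all $t$. Each $h_t(\Sigma_N)$ is
a realization of $\Omega_N$, with base points $h_t(p_v)$. By \eqref{scale} and
\eqref{ellN}, it has a dilated copy with
\[
\F\le(1+\eps)\,\ell_N<(1+\eps)^2e|\Omega|N^3\le(1+\eps_0)\,e|\Omega|N^3 .
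\]
By Proposition~\ref{prop:index}, that copy has an index, and so does
$h_t(\Sigma_N)$. The base points move continuously, so the index is locally
constant in $t$, hence constant. It is nonzero at $t=0$, and therefore at $t=1$.
Consequently no plane separates $h_1(A_N)$ from $h_1(B_N)$. This proves
(iii).\hfill$\Box$

\end{document}
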